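\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm,headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\titleformat{\section}[runin]{\normalfont\bfseries}{\thesection.}{.55em}{}[.]
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.55em}{}[.]
\titlespacing*{\section}{0pt}{2.5ex plus 1ex minus .2ex}{.75em}
\titlespacing*{\subsection}{0pt}{2ex plus .8ex minus .2ex}{.75em}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
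\newcommand{\cF}{\mathcal F}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[1]{\langle#1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}
\title{\bfseries\large FAR-FIELD UNIQUENESS FROM A FINITE BAND OF WAVENUMBERS
FOR POTENTIALS WITH UNKNOWN POLYNOMIAL TAILS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a potential in the three-dimensional Schr\"odinger equation from its scattering amplitude on an arbitrarily short interval of wavenumbers, when the potential has an unknown tail of size $O(|x|^{-m})$, $m>3$.
These data do not determine the potential in the Born approximation, and uniqueness is an open question even for real Schwartz potentials.
We prove that, among real potentials that are radial up to a smooth exponentially decaying term, every nonradial one is determined.
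We also prove that a potential with an arbitrary tail is determined as soon as it has a nonzero, smooth, exponentially decaying absorptive part.
For arbitrary real tails, two measurements differing by a nonnegative localized term suffice, and two distinct potentials are distinguished for all coupling constants outside a discrete set.
The proofs continue the near-forward amplitude to high wavenumbers and isolate two products, of X-ray and of Radon transforms, in which the self-interaction of the tail has cancelled.
The question for arbitrary real Schwartz potentials is not settled here.
\end{abstract}

\section{Introduction and main results}\label{sec:intro}
To first order, a finite band of far-field data sees only the low Fourier modes of a potential.
Under exponential decay these modes determine the others, but for a polynomial or Schwartz tail they do not.
We show that in several natural situations the missing information is supplied by multiple scattering between the tail and a localized part of the potential.

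The total field solves
\begin{equation}\label{eq:model}
 (-\Delta+V-k^2)u_V=0\quad\text{in }\R^3,\qquad
 u_V=e^{ikx\cdot d}-R_0(k)(Vu_V),\qquad k>0,\quad d\in\Sph,
\end{equation}
where $R_0(k)$ has the outgoing kernel $e^{ik|x-x'|}/(4\pi|x-x'|)$.
The scattering amplitude is
\[
 A_V(k,\theta,d)=-\frac1{4\pi}\int_{\R^3}e^{-ik\theta\cdot x}V(x)u_V(x,k,d)\dd x .
\]
Feldman, Salo, and Uhlmann ask whether $A_V$ on a bounded interval of wavenumbers determines a real Schwartz potential \cite[Question~1.4.7]{FSU}; see the discussion in \cite[Section~5]{QXZ}.

We work with two classes of functions.
Let $\ip x=(1+|x|^2)^{1/2}$.
The class $\cV$ consists of the complex $V\in L^\infty(\R^3)$ with $|V(x)|\le C\ip x^{-m}$ for some $m>3$.
The class $\cE$ consists of the real $W\in C^\infty(\R^3)$ for which there is $\mu>0$ such that every derivative of $W$ is $O(e^{-\mu|x|})$.
If $V\in\cV$ and $\Im V\le0$, the amplitude is defined for every $k>0$.
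For two such potentials we write $V_1\sim V_2$ if there are an interval $I\subset(0,\infty)$ of positive length and $\delta>0$ such that
\begin{equation}\label{eq:data}
 A_{V_1}(k,\theta,d)=A_{V_2}(k,\theta,d),\qquad k\in I,\quad \theta,d\in\Sph,\quad|\theta-d|<\delta .
\end{equation}
Thus only small scattering angles are used, and the band may be as low and as narrow as one likes.

We write $q=V_1-V_2$ and $\widehat f(p)=\int e^{-ip\cdot x}f(x)\dd x$.
For $\gamma,n\in\Sph$, the X-ray and Radon transforms are
\[
 X_\gamma f(x)=\int_\R f(x+t\gamma)\dd t,\qquad
 \cP_nf(t)=\int_{x\cdot n=t}f\dd S .
\]
We regard $X_\gamma f$ as a function on $\gamma^\perp$, and $Xf$ as a function of lines.
The Fourier transforms on $\gamma^\perp$ and on $\R$ are denoted by $\cF_\gamma$ and $\cF$.

\subsection{Real potentials with structured tails}
The first result concerns a localized target inside an isotropic long-range field.

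\begin{theorem}\label{thm:radial}
Let $V_j=U_j+N_j$, $j=1,2$, where $U_j\in\cV$ is real and radial and $N_j\in\cE$.
If $V_1$ is not radial and $V_1\sim V_2$, then $V_1=V_2$.
\end{theorem}

The tails $U_1,U_2$ are unknown and unrelated.
They need no smoothness, smallness, or asymptotic expansion, and the departure from radial symmetry may be arbitrarily small.
The theorem is nonlinear in nature, since any radial $q$ with $\widehat q$ supported in $|p|>2\sup I$ is invisible in the Born approximation.

Less symmetric tails can be treated under a condition on the localized part.
We call $W\in\cE$ \emph{nondegenerate} if there is a nonempty open set $\Omega\subset\R^3$ with two properties:
$XW\ne0$ on almost every line meeting $\Omega$, and, for almost every $n$, the derivative $(\cP_nW)'$ does not vanish identically on $n\cdot\Omega$.
We call $N\in\cE$ \emph{transcendental} if, for almost every $b>0$, the function
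\[
 SO(3)\ni\sigma\longmapsto X_{\sigma e_2}N(b\sigma e_1)
\]
is not a quotient of two polynomials in the entries of $\sigma$.
Here $e_1,e_2$ are the first two coordinate vectors.

\begin{theorem}\label{thm:structured}
Let $V_1,V_2\in\cV$ be real with $V_1\sim V_2$.
Each of the following conditions implies $V_1=V_2$.
\begin{enumerate}
\item[(i)] For some $\sigma\in O(3)$, both functions $V_j\circ\sigma-V_j$ belong to $\cE$, and $V_1\circ\sigma-V_1$ is nondegenerate.
\item[(ii)] $V_j=U_j+N_j$, where $U_j\in\cV$ contains finitely many spherical harmonics, $N_j\in\cE$, and $N_1$ is transcendental.
\end{enumerate}
\end{theorem}

Part (i) allows, for example, an arbitrary even tail.
Part (ii) allows multipole tails with arbitrary radial profiles.
We show in Section~\ref{sec:discussion} that both conditions on the localized part are generic.

\subsection{Arbitrary tails}
In the presence of absorption, no structure is required of the tail.

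\begin{theorem}\label{thm:absorbing}
Let $V_1,V_2\in\cV$ satisfy $\Im V_j\le0$.
Assume that $\Im V_1\in\cE$ is not identically zero.
If $V_1\sim V_2$, then $V_1=V_2$.
\end{theorem}

The absorption may be arbitrarily weak and supported in an arbitrarily small ball.
It is not assumed to be known, and $V_2$ is subject only to the sign condition and the polynomial bound.
For arbitrary real potentials we obtain the following.

\begin{theorem}\label{thm:real}
Let $V_1,V_2\in\cV$ be real.
\begin{enumerate}
\item[(i)] Let $W_1\in\cE$ and $W_2\in\cV$ be nonnegative, with $W_1\not\equiv0$.
If $V_1\sim V_2$ and $V_1+W_1\sim V_2+W_2$, then $V_1=V_2$ and $W_1=W_2$.
\item[(ii)] Fix $I$ and $\delta$, and suppose that $V_1\ne V_2$.
The set of $g\in\R$ for which $gV_1$ and $gV_2$ satisfy \eqref{eq:data} has no finite accumulation point.
\end{enumerate}
\end{theorem}

In particular, a counterexample to the question in \cite{FSU}, if one exists, is destroyed by adding any nonzero, nonnegative bump function to both potentials.
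It is also destroyed by every sufficiently small change of the coupling constant.

\subsection{Previous work}
For exponentially decaying potentials, one wavenumber already suffices, by results of Novikov \cite{Novikov}, Eskin and Ralston \cite{ER}, and Uhlmann and Vasy \cite{UV}.
Grinevich and Novikov \cite{GN} showed that this fails for Schwartz potentials in the plane.
Weder and Yafaev \cite{WY} recover the homogeneous terms of an asymptotic expansion at infinity from one wavenumber.
For a band with upper endpoint $K$, Novikov and Henkin \cite[Corollary~2.5a]{NH} recover $\widehat V$ in the ball of radius $2K$.

The starting point of this paper is the work of Qiu, Xu, and Zhao \cite{QXZ}.
They determine potentials with polynomial tails from a band of \emph{near-field} data, and they prove far-field stability under exponential decay.
They also observe that the Novikov--Henkin theorem gives far-field uniqueness when $q$ satisfies Chernoff's quasi-analyticity condition \cite{Chernoff}.
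The finite-band far-field uniqueness theorems known to us all impose decay that makes $\widehat q$ analytic or quasi-analytic, on $q$ itself or after removal of an asymptotic expansion.
Theorems~\ref{thm:radial}--\ref{thm:real} impose no such condition on the difference of the tails.

Our argument has three steps.
First, the band determines the amplitude at all large wavenumbers for small momentum transfer.
This is the method of Faddeev \cite{Faddeev} and of \cite{NH}; we give a proof because we need it for complex potentials and for their conjugates.
Second, the high-wavenumber limits of the Born terms give the low Fourier modes of nonlinear expressions in $V$.
The leading limits are the classical eikonal terms \cite{Glauber}.
We also use the next coefficient of the second Born term, which becomes a product of Radon transforms after an average over a circle of directions.

Low modes alone do not determine a polynomially decaying function.
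In the third step we therefore subtract the data of two potentials with a common tail.
Every remaining term contains an exponentially decaying factor, so its low modes determine it.
The second potential requires no second experiment when it is a rotation or the complex conjugate of the first.
Known reference scatterers have been used for a different purpose in phaseless scattering \cite{NovikovPhaseless}.
The resulting identities are solved by an antilocality argument, in the spirit of \cite{IM} and \cite[Section~3]{QXZ}.

The continuation is carried out in Section~\ref{sec:continuation}, and the product identities are derived in Section~\ref{sec:products}.
The theorems are proved in Section~\ref{sec:uniqueness}.
Section~\ref{sec:discussion} comments on the hypotheses and on what is left open.
Two kernel computations are deferred to the appendices.

\section{Continuation to high wavenumbers}\label{sec:continuation}

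\subsection{Weighted resolvent and Born terms}
Fix an exponent $m>3$ that works for all potentials under consideration, and put
\[
 w=\ip x^{-m/2}\in L^2,\qquad v=V/w^2\in L^\infty,\qquad \cB(k)=wR_0(k)w .
\]
We use the following standard facts \cite{Agmon}.
The operator $\cB(k)$ is compact on $L^2$, is norm continuous in $k>0$, and is the norm limit of $w(-\Delta-k^2-i\epsilon)^{-1}w$ as $\epsilon\downarrow0$.
It satisfies
\begin{equation}\label{eq:agmon}
 \norm{\cB(k)}\le C/k,\qquad k\ge1;
\end{equation}
see also \cite[Lemma~2.1]{QXZ}.
If $V$ is real, then $1+\cB(k)v$ is invertible for every $k>0$.

The last assertion extends to $\Im V\le0$.
Indeed, if $wu\in L^2$ and $u=-R_0(k)(Vu)$, pairing with $\overline{Vu}$ and taking imaginary parts gives $\int(-\Im V)|u|^2\le0$.
Hence $(\Im V)u=0$, and the real case gives $u=0$.

Write $(f,f')=\int ff'\dd x$, without conjugation, and $\cT_V(k)=v(1+\cB(k)v)^{-1}$.
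For $|\xi|=|\xi'|=k$, put
\[
 T_V(\xi',\xi)=\bigl(we^{-i\xi'\cdot x},\cT_V(k)\,we^{i\xi\cdot x}\bigr)
 =-4\pi A_V(k,\xi'/k,\xi/k).
\]
By \eqref{eq:agmon}, this is defined for every $V\in\cV$ when $k$ is large, and then $T_V=\sum_{j\ge1}T_V^{(j)}$, where
\begin{equation}\label{eq:born}
 T_V^{(j)}=\bigl(we^{-i\xi'\cdot x},v(-\cB(k)v)^{j-1}we^{i\xi\cdot x}\bigr),
 \qquad |T_V^{(j)}|\le C^jk^{1-j}.
\end{equation}
We write $V_1\approx V_2$ if there are $r_0,k_1>0$ such that
\begin{equation}\label{eq:approx}
 T_{V_1}(\xi',\xi)=T_{V_2}(\xi',\xi)
 \quad\text{whenever}\quad|\xi|=|\xi'|\ge k_1,\quad|\xi'-\xi|\le2r_0 .
\end{equation}
Since $T_V^{(1)}=\widehat V(\xi'-\xi)$, letting $k\to\infty$ shows that
\begin{equation}\label{eq:gap}
 V_1\approx V_2\quad\Longrightarrow\quad\widehat q(p)=0\quad\text{for }|p|\le2r_0 .
\end{equation}

\subsection{The Faddeev kernel}
Fix $\gamma\in\Sph$ and $r\ge0$, and write $x=y+z\gamma$ with $y\in\gamma^\perp$.
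For $\Im s>0$ and $\nu\in\R$, let $\varrho$ be a square root of $s^2+\nu$ with $\Im\varrho\ge0$.
For real $s$, take the limit from above.
Define
\begin{equation}\label{eq:faddeev}
 \begin{aligned}
 \psi_\nu(z;s)&=\frac{i}{2\varrho}\,e^{-isz}\bigl(e^{i\varrho|z|}-\mathbf1_{\{\nu>0\}}e^{i\varrho z}\bigr),\\
 G_r(x;s)&=\frac1{(2\pi)^2}\int_{\gamma^\perp}e^{iy\cdot\eta}\,\psi_{r^2-|\eta|^2}(z;s)\dd\eta,\qquad z\ne0 .
 \end{aligned}
\end{equation}
Let $\cG(s)$ be the operator with kernel $w(x)G_r(x-x';s)w(x')$.
For $s>0$ put $k=(s^2+r^2)^{1/2}$, and consider the spherical cap
\[
 \Gamma=\{\eta+\varrho\gamma:\eta\in\gamma^\perp,\ |\eta|\le r,\ \varrho=(k^2-|\eta|^2)^{1/2}\},
 \qquad \mathrm d\omega=\frac{\mathrm d\eta}{8\pi^2\varrho}.
\]
Its diameter is $2r$, and $\omega(\Gamma)\le r^2/(8\pi s)$.

\begin{lemma}\label{lem:kernel}
The function $\cG(s)$ takes values in the Hilbert--Schmidt operators.
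It is holomorphic for $\Im s>0$ and continuous for $\Im s\ge0$, and $\overline{G_r(x;s)}=G_r(x;-\bar s)$.
For $s>0$,
\begin{equation}\label{eq:cap}
 e^{isz}\cG(s)e^{-isz}=\cB(k)-i\mathcal C,\qquad
 \mathcal Cf=\int_\Gamma we^{i\zeta\cdot x}\,(we^{-i\zeta\cdot x},f)\dd\omega(\zeta).
\end{equation}
\end{lemma}

The proof is given in Appendix~\ref{app:kernel}.

\begin{proposition}\label{prop:continuation}
Let $V_1,V_2\in\cV$ satisfy $\Im V_j\le0$ and \eqref{eq:data}.
Then $V_1\approx V_2$ and $\overline{V_1}\approx\overline{V_2}$.
The numbers $r_0,k_1$ depend only on $m,I,\delta$, on a bound for $\norm{v_j}_\infty$, and on a bound for $\norm{\cT_{V_j}(k)}$ near an interior point of $I$.
\end{proposition}
\begin{proof}
For $a,a'\in\gamma^\perp$ with $|a|=|a'|=r$, define
\[
 h_V(s;a',a)=\bigl(we^{-ia'\cdot y},v(1+\cG(s)v)^{-1}we^{ia\cdot y}\bigr).
\]
Let $s>0$, suppose that $\cT_V=\cT_V(k)$ exists, and let $M\ge\norm w_2^2\norm{\cT_V}$.
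Then $|T_V|\le M$ and $\norm{\mathcal C\cT_V}\le M\omega(\Gamma)$.
We have the factorization
\[
 1+(\cB(k)-i\mathcal C)v=(1-i\mathcal C\cT_V)(1+\cB(k)v).
\]
If $M\omega(\Gamma)\le\frac16$, it follows that $1+\cG(s)v$ is invertible.
With $\xi=a+s\gamma$ and $\xi'=a'+s\gamma$, the Neumann series gives
\begin{equation}\label{eq:series}
 h_V(s;a',a)=T_V(\xi',\xi)
 +\sum_{j\ge1}i^j\int_{\Gamma^j}T_V(\xi',\zeta_1)T_V(\zeta_1,\zeta_2)\cdots T_V(\zeta_j,\xi)\dd\omega^{\otimes j}.
\end{equation}
All momenta in this formula lie in $\Gamma$.

Choose $r_0>0$ and a short interval $I'\subset I$ such that, for $r\le r_0$ and $s\in I'$, we have $k\in I$, $2r<k\delta$, and $M\omega(\Gamma)\le\frac16$ for both potentials.
By \eqref{eq:data} and \eqref{eq:series}, $h_{V_1}=h_{V_2}$ for $s\in I'$.
The operators $1+\cG(s)v_j$ are invertible near $I'$ in the closed upper half-plane.
The analytic Fredholm theorem therefore makes $h_{V_j}$ meromorphic for $\Im s>0$, and these functions are continuous up to $I'$.
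Schwarz reflection gives $h_{V_1}=h_{V_2}$ in the whole upper half-plane.
The symmetry in Lemma~\ref{lem:kernel} gives
\[
 h_{\overline V}(s;a',a)=\overline{h_V(-\bar s;-a',-a)},
\]
so $h_{\overline{V_1}}=h_{\overline{V_2}}$ there as well.

For large real $s$, \eqref{eq:agmon} provides a common bound $M$ for the four potentials, and $M\omega(\Gamma)\le\frac16$ for all $r\le r_0$.
By continuity, both equalities extend to these values of $s$.
Fix a large $k$, and let $D$ be the supremum of $|T_{V_1}-T_{V_2}|$ over the pairs with $|\xi|=|\xi'|=k$ and $|\xi'-\xi|\le2r_0$.
Given such a pair, choose
\[
 s\gamma=\tfrac12(\xi+\xi'),\qquad a=-a'=\tfrac12(\xi-\xi'),\qquad r=|a| .
\]
Subtracting the two series \eqref{eq:series} yields
\[
 |T_{V_1}(\xi',\xi)-T_{V_2}(\xi',\xi)|\le D\sum_{j\ge1}(j+1)6^{-j}\le\tfrac12D .
\]
Hence $D=0$.
The same argument applies to the conjugate potentials.
\end{proof}

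\section{Two product identities}\label{sec:products}
For $p\in\R^3$ and $\gamma\in\Sph\cap p^\perp$, we evaluate all amplitudes at
\begin{equation}\label{eq:momenta}
 \xi=s\gamma-\tfrac12p,\qquad\xi'=s\gamma+\tfrac12p,\qquad k^2=s^2+\tfrac14|p|^2,
\end{equation}
and let $s\to\infty$.

\subsection{Limits of the Born terms}
\begin{lemma}\label{lem:eikonal}
For $V\in\cV$ and $j\ge1$,
\[
 \lim_{s\to\infty}(2is)^{j-1}T_V^{(j)}(\xi',\xi)=\frac1{j!}\,\cF_\gamma\bigl[(X_\gamma V)^j\bigr](p).
\]
\end{lemma}
\begin{proof}
Put $S_s=e^{-i\xi\cdot x}R_0(k)e^{i\xi\cdot x}$ and $H\phi(x)=\int_0^\infty\phi(x-t\gamma)\dd t$.
For $\phi\in C_c^\infty$, the partial Fourier transform of $S_s\phi$ in $y$ is
\[
 \int_\R\frac i{2\varrho}\,e^{i\varrho|z-z'|-is(z-z')}\,\widehat\phi(\eta,z')\dd z',
 \qquad\varrho^2=k^2-|\eta-\tfrac12p|^2 .
\]
For fixed $\eta$ we have $\varrho-s\to0$, and the part $z'>z$ is $o(s^{-1})$ by the Riemann--Lebesgue lemma.
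The ratio $s/|\varrho|$ is bounded for $|\eta|\le s/2$.
The remaining $\eta$ contribute $o(s^{-1})$, because $\widehat\phi$ decreases rapidly and $|\varrho|^{-1}$ is locally integrable with polynomial bounds.
Thus $-2isS_s\phi\to H\phi$ pointwise and boundedly.
Since $w\in L^2$, \eqref{eq:agmon} and density show that $-2is\,wS_sw\to wHw$ strongly on $L^2$.

We may therefore pass to the limit in each factor of \eqref{eq:born}.
The $(j-1)$-fold iterate of $f\mapsto H(Vf)$, applied to $1$, equals $(HV)^{j-1}/(j-1)!$.
Since $\gamma\cdot\nabla HV=V$, the integral of $V(HV)^{j-1}/(j-1)!$ along a line parallel to $\gamma$ is $(X_\gamma V)^j/j!$.
This proves the formula.
\end{proof}

The second Born term is $T_V^{(2)}=B(V,V)$, where
\[
 B(f,f')=-\bigl(fe^{-i\xi'\cdot x},R_0(k)(f'e^{i\xi\cdot x})\bigr).
\]
Its next asymptotic coefficient can be isolated by averaging over $\gamma$.

\begin{lemma}\label{lem:second}
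Let $W\in\cE$, let $q\in\cV$ be real, and let $p=tn$ with $n\in\Sph$ and $t\ne0$.
Denote by $J_s(p)$ the mean of $B(W,q)+B(q,W)$ over $\gamma\in\Sph\cap n^\perp$.
Then
\[
 \lim_{s\to\infty}s^2\bigl(J_s(p)+\overline{J_s(-p)}\bigr)
 =-\frac1{2\pi}\,\cF\bigl[(\cP_nW)'(\cP_nq)'\bigr](t).
\]
\end{lemma}

Here $\cP_nq\in L^1\cap L^\infty$, and its derivative is taken in the sense of distributions.
The proof is given in Appendix~\ref{app:second}.

\subsection{Cancellation of the tail}
\begin{proposition}\label{prop:products}
Let $V_1,V_2\in\cV$ with $q$ real, let $W\in\cE$, and let $\alpha\in\mathbb C\setminus\{0\}$.
If $V_1\approx V_2$ and $V_1+\alpha W\approx V_2+\alpha W$, then
\begin{align}
 X_\gamma W\cdot X_\gamma q&=0\qquad\text{for every }\gamma\in\Sph,\label{eq:xray}\\
 (\cP_nW)'\cdot(\cP_nq)'&=0\qquad\text{for every }n\in\Sph.\label{eq:radon}
\end{align}
\end{proposition}
\begin{proof}
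For a quantity $F$ depending on the potential, write
\[
 [F]=F(V_1+\alpha W)-F(V_1)-F(V_2+\alpha W)+F(V_2).
\]
Let $r_0$ be the smaller of the two radii in \eqref{eq:approx}, and let $|p|\le2r_0$.
Then $[T]=0$ for large $s$, while $[T^{(1)}]=0$ by linearity.
By \eqref{eq:born},
\begin{equation}\label{eq:bracket}
 [T^{(2)}]+[T^{(3)}]=O(s^{-3}),\qquad
 [T^{(2)}]=\alpha\bigl(B(W,q)+B(q,W)\bigr),
\end{equation}
uniformly in $\gamma$.
We also have the algebraic identities
\begin{align*}
 [(X_\gamma V)^2]&=2\alpha\,X_\gamma W\,X_\gamma q,\\
 [(X_\gamma V)^3]&=3\alpha\,X_\gamma W\,X_\gamma q\,X_\gamma(V_1+V_2+\alpha W).
\end{align*}

Multiply \eqref{eq:bracket} by $2is$ and apply Lemma~\ref{lem:eikonal}.
It follows that $\cF_\gamma[X_\gamma W\,X_\gamma q]$ vanishes on a disk.
The product decays exponentially, so its Fourier transform is real analytic.
This proves \eqref{eq:xray}.

Consequently $[(X_\gamma V)^3]=0$, and Lemma~\ref{lem:eikonal} gives $s^2[T^{(3)}]\to0$ for each $\gamma$.
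The convergence is bounded by \eqref{eq:born}.
Averaging \eqref{eq:bracket} over $\gamma$ shows that $s^2J_s(p)\to0$ for $0<|p|\le2r_0$.
By Lemma~\ref{lem:second}, the Fourier transform of
\[
 (\cP_nW)'(\cP_nq)'=\bigl((\cP_nW)'\,\cP_nq\bigr)'-(\cP_nW)''\,\cP_nq
\]
vanishes on an interval.
The two undifferentiated products on the right decay exponentially, so this transform is analytic in a strip.
This proves \eqref{eq:radon}.
\end{proof}

The localized term does not have to be known in advance.

\begin{lemma}\label{lem:localized}
Suppose that $V_1\approx V_2$ and $V_1+\alpha W_1\approx V_2+\alpha W_2$, with $\alpha\ne0$ and $W_1\in\cE$.
If $W_2\in\cE$, or if $0\le W_2\in\cV$, then $W_1=W_2$.
\end{lemma}
\begin{proof}
By \eqref{eq:gap}, $\widehat{W_1}=\widehat{W_2}$ near the origin.
If $W_2\in\cE$, both transforms are real analytic, and the conclusion follows.
Suppose that $W_2\ge0$.
A finite positive measure whose Fourier transform is smooth near the origin has finite moments of all orders, by Fatou's lemma applied to symmetric difference quotients.
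Thus $W_2$ has the same moments as $W_1$.
For small $\mu>0$ and each coordinate $x_i$, monotone convergence gives
\[
 \int\cosh(\mu x_i)W_2\dd x=\int\cosh(\mu x_i)W_1\dd x<\infty .
\]
Hence $\widehat{W_2}$ is again real analytic.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}
Identity \eqref{eq:xray} alone does not force $q=0$.
If $W$ has compact support, it leaves the null functions of the interior X-ray problem.
We first show that \eqref{eq:radon} removes them, and then prove the theorems.

\subsection{Solution of the product identities}
\begin{lemma}\label{lem:nondegenerate}
If $W\in\cE$ is nondegenerate and $q\in\cV$ satisfies \eqref{eq:xray} and \eqref{eq:radon}, then $q=0$.
Every nonzero $W\in\cE$ with $W\ge0$ is nondegenerate.
\end{lemma}
\begin{proof}
Let $\Omega$ be the open set in the definition.
By \eqref{eq:xray}, $Xq=0$ on almost every line meeting $\Omega$.
Let $q_\epsilon$ be a mollification of $q$ at scale $\epsilon$, and suppose that the ball of radius $\epsilon$ about $x$ lies in $\Omega$.
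Then $X_\gamma q_\epsilon(x)=0$ for almost every $\gamma$, and for every $\gamma$ by continuity.
The Fourier slice formula in polar coordinates gives
\[
 X_\gamma q_\epsilon(x)=\frac1{8\pi^2}\int_{\Sph\cap\gamma^\perp}\Psi(n)\dd n,\qquad
 \Psi(n)=\int_\R\widehat{q_\epsilon}(\lambda n)e^{i\lambda n\cdot x}|\lambda|\dd\lambda ;
\]
this is a form of the cone-beam identity of Smith \cite{Smith}.
By Funk's theorem \cite[Chapter~III]{Helgason}, an even continuous function on $\Sph$ with zero integrals over all great circles is zero.
Hence $\Psi=0$, which means
\begin{equation}\label{eq:hilbert}
 (|D|\cP_nq_\epsilon)(n\cdot x)=0\qquad\text{for every }n,\qquad D=-i\frac{\mathrm d}{\mathrm dt}.
\end{equation}

For almost every $n$ there is $x_0\in\Omega$ with $(\cP_nW)'(n\cdot x_0)\ne0$.
By \eqref{eq:radon} and \eqref{eq:hilbert}, both $D\cP_nq_\epsilon$ and $|D|\cP_nq_\epsilon$ vanish near $n\cdot x_0$ when $\epsilon$ is small.
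The functions $(|D|\pm D)\cP_nq_\epsilon$ belong to $L^2(\R)$, have Fourier transforms supported in half-lines, and vanish on an interval.
They are zero, by boundary uniqueness in the Hardy space.
Letting $\epsilon\to0$ gives $\widehat q(\lambda n)=0$ for $\lambda\ne0$ and almost every $n$.
Thus $q=0$.

If $W\ge0$ is nonzero, take $\Omega=\{W>0\}$.
Then $XW>0$ on every line meeting $\Omega$.
The function $\cP_nW$ is nonnegative, nonzero, and integrable, so its derivative is nonzero at some $t$.
At that point $\cP_nW(t)>0$, and therefore $t\in n\cdot\Omega$.
\end{proof}

For radial $q$, no condition on $W$ is needed.

\begin{lemma}\label{lem:radial}
Let $W\in\cE$ be nonzero.
If $q\in\cV$ is radial and satisfies \eqref{eq:xray} and \eqref{eq:radon}, then $q$ has compact support.
\end{lemma}
\begin{proof}
We first find a line with $XW\ne0$ and a plane with $(\cP W)'\ne0$ at the same distance from the origin.
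Choose a real spherical harmonic $Y$, of degree $l$, such that
\[
 F(r)=\int_{\Sph}W(r\theta)Y(\theta)\dd\theta
\]
is not identically zero.
Let $P_l$ be the Legendre polynomial.
For $b>0$, the Funk--Hecke formula gives
\begin{align*}
 \phi_1(b)&:=\frac1{2\pi}\int_{\Sph}\cP_nW(b)Y(n)\dd n
 =\int_b^\infty F(r)P_l(b/r)\,r\dd r,\\
 \phi_2(b)&:=\frac1{4\pi}\int_{\Sph}\int_{\Sph\cap n^\perp}X_\gamma W(bn)Y(n)\dd\gamma\dd n
 =\int_b^\infty F(r)P_l(b/r)\frac{r\dd r}{\sqrt{r^2-b^2}} .
\end{align*}
In the second line we used that the integral of $X_\gamma W(bn)$ over $\gamma$ is twice the integral of $W(x)(|x|^2-b^2)^{-1/2}$ over the plane $x\cdot n=b$.

For $\Re\tau>0$, put $\widetilde F(\tau)=\int_0^\infty F(r)r^{\tau+1}\dd r$.
Then
\[
 \int_0^\infty\phi_1'(b)b^\tau\dd b=-M_1(\tau)\widetilde F(\tau),\qquad
 \int_0^\infty\phi_2(b)b^\tau\dd b=M_2(\tau)\widetilde F(\tau),
\]
where
\[
 M_1(\tau)=\tau\int_0^1P_l(u)u^{\tau-1}\dd u,\qquad
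 M_2(\tau)=\int_0^1\frac{P_l(u)u^\tau}{\sqrt{1-u^2}}\dd u .
\]
Expand $P_l$ in monomials, and use $P_l(1)=1$ and Stirling's formula.
As $\Re\tau\to\infty$, uniformly in $\Im\tau$, we obtain
\[
 M_1(\tau)=1+o(1),\qquad M_2(\tau)=\Bigl(\frac\pi{2\tau}\Bigr)^{1/2}(1+o(1)).
\]
Since $|\arg\tau^{1/2}|<\pi/4$, we have $\Re(M_1\overline{M_2})>0$ on the line $\Re\tau=c$ when $c$ is large.
Plancherel's formula for the Mellin transform now gives
\[
 \int_0^\infty\phi_1'(b)\phi_2(b)b^{2c+1}\dd b
 =-\frac1{2\pi}\int_\R\Re\bigl(M_1\overline{M_2}\bigr)(c+i\lambda)\,|\widetilde F(c+i\lambda)|^2\dd\lambda<0 .
\]
Thus $\phi_1'(b_0)\phi_2(b_0)\ne0$ for some $b_0>0$.
The required plane and line exist at distance $b_0$.

Write $q=q(r)$.
On planes and lines at distance $b$ from the origin,
\[
 (\cP_nq)'(b)=-2\pi b\,q(b),\qquad Xq=2\int_b^\infty\frac{q(r)\,r\dd r}{\sqrt{r^2-b^2}} .
\]
By \eqref{eq:xray} and \eqref{eq:radon}, both expressions vanish almost everywhere on an interval $(b_1,b_2)$ containing $b_0$.
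Hence the function
\[
 \tau\longmapsto\int_{b_2}^\infty q(r)(r^2-\tau)^{-1/2}\,r\dd r,
\]
which is holomorphic for $|\tau|<b_2^2$, vanishes on $(b_1^2,b_2^2)$.
Its Taylor coefficients at $0$ give $\int_{b_2}^\infty q(r)r^{-2j}\dd r=0$ for all $j\ge0$.
The Weierstrass theorem in the variable $r^{-2}$ shows that $q=0$ for $r>b_2$.
\end{proof}

\subsection{Structured tails}
For $\sigma\in O(3)$ we have $T_{V\circ\sigma}(\xi',\xi)=T_V(\sigma\xi',\sigma\xi)$.
By Proposition~\ref{prop:continuation}, it follows that
\begin{equation}\label{eq:rotation}
 V_1\sim V_2\quad\Longrightarrow\quad V_1\circ\sigma\approx V_2\circ\sigma
 \quad\text{for every }\sigma\in O(3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
For $\sigma\in SO(3)$, the functions $W_j=V_j\circ\sigma-V_j=N_j\circ\sigma-N_j$ belong to $\cE$.
By \eqref{eq:rotation} and Lemma~\ref{lem:localized}, $W_1=W_2$.
This says that $q\circ\sigma=q$ for every $\sigma$, so $q$ is radial.
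Since $V_1$ is not radial, we can choose $\sigma$ with $W_1\ne0$.
Proposition~\ref{prop:products} with $\alpha=1$ and Lemma~\ref{lem:radial} show that $q$ has compact support.
Then $\widehat q$ is entire, and \eqref{eq:gap} gives $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structured}]
In case (i), put $W_j=V_j\circ\sigma-V_j$.
As above, $W_1=W_2$.
Proposition~\ref{prop:products} and Lemma~\ref{lem:nondegenerate} give $q=0$.

In case (ii), let $L$ bound the degrees of the harmonics in $U_1$ and $U_2$.
For a function $f$ of points or of lines, put
\[
 \Pi_Lf=f-\sum_{l=0}^L(2l+1)\int_{SO(3)}\chi_l(\sigma)\,f\circ\sigma\dd\sigma,
\]
where $\chi_l$ is the irreducible character of dimension $2l+1$ and $\mathrm d\sigma$ is normalized Haar measure.
We say that $f$ has degree at most $L$ if $\Pi_Lf=0$.
The X-ray transform does not increase the degree, and the degree of a product is at most the sum of the degrees.
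The operator $\Pi_L$ preserves exponential decay.
It also preserves the vanishing of $\widehat f$, or of all the transforms $\cF_\gamma f$, on a ball of fixed radius about the origin.

The function $\Pi_Lq=\Pi_L(N_1-N_2)$ decays exponentially, and its Fourier transform vanishes near the origin by \eqref{eq:gap}.
Hence $q$ has degree at most $L$.
By \eqref{eq:born} and Lemma~\ref{lem:eikonal} with $j=2$, the transforms $\cF_\gamma$ of
\[
 (XV_1)^2-(XV_2)^2=2\,XN_1\,Xq+Xq\,(2XU_1-Xq)
\]
vanish on the disk of radius $2r_0$.
The last term has degree at most $2L$.
Therefore $\Pi_{2L}(XN_1\,Xq)$ has the same vanishing property and decays exponentially, so it is zero.

Identify the oriented lines at distance $b>0$ with $SO(3)$.
For almost every $b$, both $Xq$ and $XN_1\,Xq$ have finite degree there, so they are polynomials in the matrix entries.
Since $N_1$ is transcendental, the first polynomial is zero.
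Thus $Xq=0$ almost everywhere, and $q=0$.
\end{proof}

\subsection{Arbitrary tails}
\begin{proof}[Proof of Theorem~\ref{thm:absorbing}]
Put $W_j=-\Im V_j\ge0$, so that $\overline{V_j}=V_j+2iW_j$.
Proposition~\ref{prop:continuation} gives
\[
 V_1\approx V_2,\qquad V_1+2iW_1\approx V_2+2iW_2 .
\]
By Lemma~\ref{lem:localized}, $W_1=W_2$.
In particular, $q$ is real.
Proposition~\ref{prop:products} with $\alpha=2i$ and Lemma~\ref{lem:nondegenerate} give $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
For (i), apply Proposition~\ref{prop:continuation} to both pairs.
Lemma~\ref{lem:localized} gives $W_1=W_2$.
Proposition~\ref{prop:products} with $\alpha=1$ and Lemma~\ref{lem:nondegenerate} then give $q=0$.

For (ii), suppose that the set has a finite accumulation point.
The amplitudes $A_{gV_j}(k,\theta,d)$ are real analytic in $g\in\R$, so \eqref{eq:data} holds for every real $g$.
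For small $g$, Proposition~\ref{prop:continuation} gives \eqref{eq:approx} with $r_0$ and $k_1$ independent of $g$.
Comparing powers of $g$ in the Born series and using Lemma~\ref{lem:eikonal}, we obtain
\[
 \cF_\gamma\bigl[(X_\gamma V_1)^j-(X_\gamma V_2)^j\bigr](p)=0,\qquad j\ge1,\quad|p|\le2r_0 .
\]
Let $\chi$ be a continuous function on $\R$ that vanishes near $0$.
The functions $X_\gamma V_j$ are real, bounded, and integrable.
Approximating $\chi(t)/t$ uniformly by polynomials on a bounded interval shows that the transform of $\chi(X_\gamma V_1)-\chi(X_\gamma V_2)$ vanishes on the same disk.
This function has compact support, because $X_\gamma V_j$ tends to zero at infinity.
It is therefore zero.
Since $\chi$ and $\gamma$ are arbitrary, $Xq=0$, which contradicts $V_1\ne V_2$.
\end{proof}

\section{Further discussion}\label{sec:discussion}
The conditions in Theorem~\ref{thm:structured} are generic in an explicit sense.
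Suppose that $W_1$ is nondegenerate and that $W_0\in\cE$ is arbitrary.
The sets of lines meeting $\Omega$, or of normals, on which the definition fails for $W_0+tW_1$ are disjoint up to null sets for different $t$.
Hence $W_0+tW_1$ is nondegenerate for all but countably many $t\in\R$.
The same argument, applied to sets of distances $b$, works for transcendental functions.

A Gaussian $N(x)=e^{-|x-x_0|^2}$ provides a suitable direction in both cases.
If $\sigma x_0\ne x_0$, the transforms of $N\circ\sigma-N$ are real analytic and nonzero, so this function is nondegenerate.
If $x_0\ne0$, then $N$ is transcendental, because the exponential of a nonconstant trigonometric polynomial is not a quotient of trigonometric polynomials.

Some hypothesis on a complex potential is necessary in Theorem~\ref{thm:absorbing}.
Let $V$ be a small Schwartz function with $\widehat V$ supported in $\{p_1>2K\}$.
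Every Born term then vanishes for $k\le K$, and so does the amplitude.
Examples of this kind appear in \cite{LM}.

The question in \cite{FSU} remains open for arbitrary real Schwartz potentials.
In Theorems~\ref{thm:radial} and~\ref{thm:structured}, both potentials are assumed to have a tail of the stated type.
Two exactly radial potentials are not covered, since rotation then produces no second potential.
The proofs use analytic continuation several times, and we do not derive a stability estimate.

\appendix
\section{Estimates for the Faddeev kernel}\label{app:kernel}
\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
The identity $2(\Im\varrho)^2=|s^2+\nu|-\Re(s^2+\nu)$ shows that $\Im\varrho$ is nonincreasing in $\nu$.
Thus $\Im\varrho\ge\Im s$ for $\nu<0$, and $\Im\varrho\le\Im s$ for $\nu>0$.
For $\nu<0$, the root $\varrho$ is holomorphic in $\Im s>0$.
For $\nu>0$,
\[
 \psi_\nu(z;s)=\mathbf1_{\{z<0\}}\,e^{-isz}\,\frac{\sin\varrho z}{\varrho}
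\]
is even in $\varrho$, and hence entire in $s$.
In both cases $\psi_\nu$ is holomorphic for $\Im s>0$, and
\begin{equation}\label{eq:psibound}
 |\psi_\nu(z;s)|\le|s^2+\nu|^{-1/2},\qquad z\in\R,\quad\Im s\ge0 .
\end{equation}

Weyl's plane wave expansion of the outgoing kernel gives
\[
 G_0(x;s)=\frac{e^{is(|x|-z)}}{4\pi|x|}.
\]
Since $|x|-z\ge0$ and $w^2\in L^1\cap L^\infty$, the weighted kernel has a square integrable majorant independent of $s$.
The assertions on continuity and holomorphy follow for $r=0$, as in \cite[Lemma~2.1]{QXZ}.

For general $r$, let $s$ range over a compact subset of the closed upper half-plane.
If $-\nu$ is large, then $\Im\varrho-\Im s\ge|\varrho|/2$, and
\[
 |\partial_\nu\psi_\nu|\le\frac{1+|\varrho z|}{4|\varrho|^3}\,e^{-|\varrho z|/2}\le C|\nu|^{-3/2}.
\]
Hence $|\psi_{r^2-|\eta|^2}-\psi_{-|\eta|^2}|\le C|\eta|^{-3}$ for large $\eta$, uniformly in $z$.
On bounded sets of $\eta$, the right side of \eqref{eq:psibound} is bounded in $L^{3/2}(\mathrm d\eta)$, so it is uniformly integrable.
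Consequently $G_r-G_0$ is bounded uniformly in $x$.
For fixed $x$, it is continuous in $s$ by Vitali's theorem and holomorphic for $\Im s>0$ by Morera's theorem.
Since $w\in L^2$, the weighted difference has the same properties in Hilbert--Schmidt norm.

Replacing $s$ by $-\bar s$ replaces $\varrho$ by $-\bar\varrho$ and conjugates $\psi_\nu$.
The integrand in \eqref{eq:faddeev} depends on $\eta$ only through $|\eta|$ and the phase $e^{iy\cdot\eta}$, so $\overline{G_r(x;s)}=G_r(x;-\bar s)$.
Finally, for $s>0$ we have $\varrho^2=k^2-|\eta|^2$ in \eqref{eq:faddeev}.
Weyl's expansion at wavenumber $k$ gives
\[
 e^{isz}G_r(x;s)=\frac{e^{ik|x|}}{4\pi|x|}-i\int_\Gamma e^{i\zeta\cdot x}\dd\omega(\zeta),
\]
which is \eqref{eq:cap}.
\end{proof}

\section{The averaged second Born term}\label{app:second}
\begin{proof}[Proof of Lemma~\ref{lem:second}]
Put
\[
 \Phi_p(\zeta)=\widehat W(\tfrac12p-\zeta)\,\widehat q(\tfrac12p+\zeta),\qquad
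 \lambda=|\zeta|,\qquad\kappa=\lambda^2-\tfrac14t^2,\qquad\beta=\frac{|\kappa|}{2s\lambda}.
\]
The function $\Phi_p$ is continuous and rapidly decreasing.
Writing the intermediate momentum as $s\gamma+\zeta$ and using \eqref{eq:momenta}, we get
\[
 B(W,q)=-\frac1{(2\pi)^3}\lim_{\epsilon\downarrow0}\int_{\R^3}\frac{\Phi_p(\zeta)}{\kappa+2s\gamma\cdot\zeta-i\epsilon}\dd\zeta,
\]
uniformly in $\gamma$.
The substitution $(\zeta,\gamma)\mapsto(-\zeta,-\gamma)$ shows that $B(q,W)$ has the same mean over $\gamma$.

Let $\vartheta$ be the angle between $\zeta$ and $n$.
The mean of $(\kappa+2s\gamma\cdot\zeta-i\epsilon)^{-1}$ over the circle is a square root of
$\bigl((\kappa-i\epsilon)^2-4s^2\lambda^2\sin^2\vartheta\bigr)^{-1}$.
Its modulus is at most $(2s\lambda)^{-1}|\beta^2-\sin^2\vartheta|^{-1/2}$.
As $\epsilon\downarrow0$, it tends to a purely imaginary limit where $\sin\vartheta>\beta$, and to a real limit with the sign of $\kappa$ where $\sin\vartheta<\beta$.
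The real part of the limit is therefore
\[
 \mathcal K_s(\zeta)=\frac{\operatorname{sgn}\kappa}{2s\lambda}\,(\beta^2-\sin^2\vartheta)_+^{-1/2},
\]
where the subscript means that the expression is zero when the base is negative.
The substitution $u=\cos\vartheta$ gives
\begin{equation}\label{eq:sphere}
 \int_{\Sph}(\beta^2-\sin^2\vartheta)_+^{-1/2}=4\pi\beta\Lambda(\beta),\qquad
 \int_{\Sph}(\sin^2\vartheta-\beta^2)_+^{-1/2}\le2\pi^2,
\end{equation}
with
\[
 \Lambda(\beta)=\frac1{2\beta}\log\Bigl|\frac{1+\beta}{1-\beta}\Bigr| .
\]
Thus the majorant is integrable against $|\Phi_p|$, and we may let $\epsilon\downarrow0$ under the integral.

The limiting kernel is even in $\zeta$ and unchanged when $p$ is replaced by $-p$.
Since $W$ and $q$ are real, $\overline{\Phi_{-p}(-\zeta)}=\Phi_p(\zeta)$.
The imaginary part of the kernel therefore cancels in the sum
\begin{equation}\label{eq:realpart}
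 J_s(p)+\overline{J_s(-p)}=-\frac4{(2\pi)^3}\int_{\R^3}\Phi_p\,\mathcal K_s\dd\zeta .
\end{equation}
By \eqref{eq:sphere},
\[
 s^2\int_{\R^3}\Phi_p\,\mathcal K_s\dd\zeta=\pi\int_0^\infty\kappa\,\Lambda(\beta)\,\Theta_s(\lambda)\dd\lambda,
\]
where $\Theta_s(\lambda)$ is the mean of $\Phi_p$ on the sphere $|\zeta|=\lambda$ with respect to the probability density proportional to $(\beta^2-\sin^2\vartheta)_+^{-1/2}$.
Uniformly in $s$, we have $|\kappa\Theta_s(\lambda)|\le C\ip\lambda^{-2}$.
For fixed $\lambda>0$ with $\kappa\ne0$, as $s\to\infty$,
\[
 \beta\to0,\qquad\Lambda(\beta)\to1,\qquad
 \Theta_s(\lambda)\to\tfrac12\bigl(\Phi_p(\lambda n)+\Phi_p(-\lambda n)\bigr).
\]

The function $\Lambda$ is bounded outside $[\frac12,2]$ and integrable on that interval.
For large $s$, the set where $\frac12\le\beta\le2$ consists of two intervals, on which $\lambda\asymp s$ and $\lambda\asymp t^2/s$, respectively.
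On each of them $|\mathrm d\beta/\mathrm d\lambda|\ge\beta/\lambda$, so their total contribution is $O(s^{-1})$.
Dominated convergence on the remaining set gives
\[
 \lim_{s\to\infty}s^2\int_{\R^3}\Phi_p\,\mathcal K_s\dd\zeta
 =\frac\pi2\int_\R\bigl(\lambda^2-\tfrac14t^2\bigr)\,
 \widehat W\bigl((\tfrac12t-\lambda)n\bigr)\,\widehat q\bigl((\tfrac12t+\lambda)n\bigr)\dd\lambda .
\]
Now $\lambda^2-\frac14t^2=i(\frac12t-\lambda)\cdot i(\frac12t+\lambda)$, and the Fourier transform of $(\cP_nf)'$ is $i\lambda\widehat f(\lambda n)$.
The last integral is thus a convolution, equal to $2\pi\,\cF[(\cP_nW)'(\cP_nq)'](t)$.
Inserting this in \eqref{eq:realpart} proves the lemma.
\end{proof}

\end{document}
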